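\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\tr{{\rm Tr}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\ux{{\underline{x}}}
\def\frH{{\mathfrak H}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\parskip=8pt

\title[Well-posedness and scattering for the GP hierarchy]
{Well-posedness and scattering for the Gross-Pitaevskii hierarchy via characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Hainzl, Pavlovi\'c and Seiringer that the
defocusing cubic Gross-Pitaevskii (GP) hierarchy in $\R^3$ has a unique solution which scatters.
We assume neither the uniqueness theorem for the hierarchy nor the scattering theorem for the NLS.
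Uniqueness follows from one commutator estimate, with no Duhamel expansion, board game or
superposition principle. We also recover their result on instantaneous blowup in the focusing case.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Gross-Pitaevskii (GP) hierarchy governs the marginal density matrices of a Bose gas with
contact interactions, in the limit of infinite particle number. Chen, Hainzl, Pavlovi\'c and Seiringer
\cite{CHPS14} proved that its solutions in $\R^3$ scatter in the defocusing case. They also showed that
the focusing hierarchy can blow up instantaneously if the usual exponential bound on the energy
is dropped. In this paper, we give a simpler proof of these results.

The argument in \cite{CHPS14} has two substantial inputs. One is the unconditional uniqueness
theorem, which identifies a solution of the hierarchy with an average of solutions of the nonlinear
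Schr\"odinger equation (NLS). The other is asymptotic completeness for the NLS. Given both, one passes
to the limit under the average by dominated convergence. We keep this last step, which takes a few
lines, and prove both inputs from a single trilinear estimate and a Morawetz inequality.

The main simplification concerns uniqueness. It was first proved by Erd\H{o}s, Schlein and Yau
\cite{ESY} with Feynman graph expansions. The proof in \cite{CHPS15}, on which \cite{CHPS14} relies,
combines the board game of Klainerman and Machedon \cite{KM} with the quantum de Finetti theorem and
estimates along trees. Ammari, Liard and Rouffort \cite{ALR}, building on \cite{AL}, removed the
combinatorics. They pass to a Liouville equation and use the superposition principle, which
represents its solutions by measures on a space of paths. Their theorem covers much more general
equations than ours.

Here, we simply test the hierarchy against an observable transported by the NLS flow. This is
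Spohn's method for the Vlasov hierarchy \cite{Sp}. It was applied in \cite[Section 3]{CHPS15} to
solutions assumed to be $C^1$ in time with values in the energy space. We show that it works for
all mild solutions once a suitable finite rank projection is inserted. The only error is the
commutator of the projection with the NLS vector field. It tends to zero in $L^2$, and the flow is
Lipschitz in $L^2$. We have not found this argument for the GP hierarchy in the literature.
Related ideas are the commutator method of DiPerna and Lions \cite{DL}, the Galerkin argument for
statistical solutions in \cite[Chapter V]{FMRT}, and the use of Lipschitz bounds in a weak norm for
individual NLS solutions in \cite{CHS}.

Asymptotic completeness for the NLS is due to Ginibre and Velo \cite{GV85}. Our proof of it is a
compact version of the known one. It uses the interaction Morawetz inequality of Colliander, Keel,
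Staffilani, Takaoka and Tao \cite{CKSTT}, derived from a tensor product as in \cite{CGT}; see also
\cite{GV08,Tao}. The results that we quote without proof are the basic Cauchy theory of the NLS, the
virial identity, one Strichartz estimate, and the de Finetti theorem. All are stated below.

\subsection{Definition of the GP hierarchy}

Let $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing). For nonnegative bosonic trace class
operators $\gamma^{(k)}$ on $L^2(\R^{3k})$, $k\in\N$, the hierarchy reads
\begin{equation}\label{GP}
 i\partial_t\gamma^{(k)}=\sum_{j=1}^k[-\Delta_{x_j},\gamma^{(k)}]+\lambda B_{k+1}\gamma^{(k+1)},
\end{equation}
where $B_{k+1}\gamma^{(k+1)}$ has the kernel
\[
 \sum_{j=1}^k\Big(\gamma^{(k+1)}(\ux_k,x_j;\ux_k',x_j)-\gamma^{(k+1)}(\ux_k,x_j';\ux_k',x_j')\Big).
\]
We set $U^{(k)}(t)=\prod_{j}e^{it(\Delta_{x_j}-\Delta_{x_j'})}$ and
$S^{(k,1)}=\prod_{j}(1-\Delta_{x_j})^{1/2}(1-\Delta_{x_j'})^{1/2}$.
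A {\em mild solution} in $L^\infty_{t\in I}\frH^1$ satisfies
\begin{equation}\label{mild}
 \gamma^{(k)}(t)=U^{(k)}(t)\gamma^{(k)}(0)-i\lambda\int_0^tU^{(k)}(t-r)B_{k+1}\gamma^{(k+1)}(r)\,dr
\end{equation}
and, for some $R<\infty$ and all $k\in\N$,
\begin{equation}\label{growth}
 \sup_{t\in I}\tr\big|S^{(k,1)}[\gamma^{(k)}(t)]\big|\le R^{2k}.
\end{equation}

\subsection{The cubic NLS}\label{ssec-NLS}

We write the NLS as
\begin{equation}\label{NLS}
 \partial_tu=X(u),\qquad X(\phi):=i\Delta\phi-i\lambda N(\phi),\qquad N(\phi):=|\phi|^2\phi .
\end{equation}
Since $H^1\subset L^6$, the map $N:H^1\to L^2$ is continuous, and bounded on bounded sets.

We use the following standard facts \cite[Chapter 4]{Caz}. Every $\phi\in H^1$ has a unique maximal
solution $u(t)=S_t\phi$, continuous in $H^1$ and depending continuously on $\phi$. It lies in
$L^{8/3}_{\rm loc}W^{1,4}$, and its $H^1$ norm tends to infinity at any finite endpoint of its lifespan.
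It conserves the $L^2$ norm and the energy
\[
 E[\phi]=\tfrac12\|\nabla\phi\|_{L^2}^2+\tfrac\lambda4\|\phi\|_{L^4}^4 .
\]
In particular, it is global if $\lambda=1$. By uniqueness, $S_t$ commutes with constant phases.

If $\lambda=-1$ and $\phi\in H^1$ is real valued with $x\phi\in L^2$, the virial identity
(\cite{Gl}, \cite[Section 6.5]{Caz}) gives, throughout the lifespan,
\begin{equation}\label{virial}
 \|xS_t\phi\|_{L^2}^2\le\|x\phi\|_{L^2}^2+8E[\phi]\,t^2 .
\end{equation}

\subsection{The quantum de Finetti theorem}\label{ssec-dF}

Let $\Pi^{(k)}(\phi):=(|\phi\rangle\langle\phi|)^{\otimes k}$. Let $\cP$ be the set of Borel probability
measures on the closed unit ball of $L^2(\R^3)$ that are invariant under $\phi\mapsto e^{i\theta}\phi$.
Suppose that the $\gamma^{(k)}$ have trace one and are admissible, that is,
$\gamma^{(k)}=\tr_{k+1}\gamma^{(k+1)}$; or suppose that they are the weak-$*$ limits of the marginals of a
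sequence of bosonic $n$-particle states, $n\to\infty$. The quantum de Finetti theorem \cite{HM,St,AN,LNR}
states that there is then a $\mu\in\cP$ with
\begin{equation}\label{dF}
 \gamma^{(k)}=\int d\mu(\phi)\,\Pi^{(k)}(\phi),\qquad k\in\N .
\end{equation}
As in \cite[Theorem 1.3]{CHPS14}, uniqueness for the hierarchy refers to solutions of these two types.
Accordingly, by a {\em solution} we mean a mild solution which satisfies \eqref{growth} on compact
time intervals, and has the form \eqref{dF} at each time $t$, with some $\mu_t\in\cP$.

We record three elementary facts. A {\em balanced monomial} is a function
$p(\phi)=\prod_{j=1}^k\langle f_j,\phi\rangle\langle\phi,g_j\rangle$ with $k\ge0$ and $f_j,g_j\in H^2$.
Its integral against $\mu$ is a matrix element of $\gamma^{(k)}$.

(a) {\em A measure $\mu\in\cP$ is determined by the integrals of balanced monomials.}
Indeed, the unbalanced moments vanish by phase invariance. By the Weierstrass theorem, the joint law
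of any finitely many $\langle f_j,\phi\rangle$ is therefore determined, and these functions generate
the Borel $\sigma$-algebra.

(b) {\em The map $\phi\mapsto S^{(k,1)}[\Pi^{(k)}(\phi)]=\Pi^{(k)}((1-\Delta)^{1/2}\phi)$ is continuous
from $H^1$ to the positive trace class operators.} Its trace is $\|\phi\|_{H^1}^{2k}$, so
\[
 \tr\big|S^{(k,1)}[\gamma^{(k)}]\big|=\int d\mu(\phi)\,\|\phi\|_{H^1}^{2k}.
\]
Since $L^{2k}(\mu)$ norms increase to the essential supremum, \eqref{growth} says that
$\|\phi\|_{H^1}\le R$ holds $\mu_t$-almost surely. We regard such measures as Borel measures on $H^1$.

(c) {\em Every solution satisfies, for all balanced monomials $p$,}
\begin{equation}\label{weak}
 \int p\,d\mu_\tau-\int p\,d\mu_0=\int_0^\tau dt\int d\mu_t(\phi)\,Dp(\phi)X(\phi).
\end{equation}
Here $D$ is the real differential. Indeed, by the product rule,
\begin{equation}\label{product}
\begin{aligned}
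 i\textstyle\sum_j[\Delta_{x_j},\Pi^{(k)}(\phi)]&=D\Pi^{(k)}(\phi)[i\Delta\phi],\\
 -i\lambda B_{k+1}\Pi^{(k+1)}(\phi)&=D\Pi^{(k)}(\phi)[-i\lambda N(\phi)].
\end{aligned}
\end{equation}
The second operator is bounded in trace norm on $H^1$ balls. Hence the matrix elements of
\eqref{mild} between $H^2$ functions are Lipschitz in $t$, and differentiating them gives \eqref{weak}.

\section{Statement of main results}

\subsection{Scattering for the cubic GP hierarchy in $\R^3$}

The following is Theorem 2.1 of \cite{CHPS14}.

\begin{theorem}\label{thm-1}
Let $\lambda=1$, and let the initial data be given by \eqref{dF}, where $\mu\in\cP$ satisfies
\begin{equation}\label{energy}
 \int d\mu(\phi)\,(E[\phi])^{2k}\le R^k\qquad\text{for some $R<\infty$ and all $k\in\N$.}
\end{equation}
Then the unique solution of \eqref{GP} on $\R$ with these data is
\begin{equation}\label{sol}
 \gamma^{(k)}(t)=\int d\mu(\phi)\,\Pi^{(k)}(S_t\phi).
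\end{equation}
There are unique $\mu_\pm\in\cP$ such that $\gamma_\pm^{(k)}:=\int d\mu_\pm(\phi)\,\Pi^{(k)}(\phi)$ satisfy
\begin{equation}\label{scat}
 \lim_{t\to\pm\infty}\tr\Big|S^{(k,1)}\big[U^{(k)}(-t)\gamma^{(k)}(t)-\gamma^{(k)}_\pm\big]\Big|=0,
 \qquad k\in\N .
\end{equation}
They are given by $\mu_\pm(A)=\mu(W_\pm A)$. The wave operators $W_\pm$ are continuous bijections of
$H^1$, characterized by $e^{-it\Delta}S_tW_\pm f\to f$ in $H^1$ as $t\to\pm\infty$.
\end{theorem}

\subsection{Energy growth condition}

For a probability measure $\mu$ on the unit ball of $L^2$, let
\[
 \cR_{H^1}(\mu):=\lim_{k\to\infty}\Big(\int d\mu(\phi)\,\|\phi\|_{H^1}^{2k}\Big)^{1/2k}
\]
be the essential supremum of $\|\phi\|_{H^1}$. Averaging $\mu$ over phases changes neither this number
nor \eqref{dF}, so we may assume $\mu\in\cP$. We also set
$A_R:=\{\phi:\|\phi\|_{L^2}=1,\ \|\phi\|_{H^1}\le R\}$.
The next result contains Theorem 2.2 of \cite{CHPS14}.

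\begin{theorem}\label{thm-2}
Let $\lambda=-1$.
\begin{itemize}
\item[(i)] If $\cR_{H^1}(\mu)<\infty$, then for some $T>0$ there is a unique solution in
$L^\infty_{t\in[0,T)}\frH^1$ with the initial data \eqref{dF}.
\item[(ii)] There is a $\mu\in\cP$ on the unit sphere with $\cR_{H^1}(\mu)=\infty$ and
\begin{equation}\label{rate}
 \Big(\int d\mu(\phi)\,\|\phi\|_{H^1}^{2k}\Big)^{1/2k}\le Ck,\qquad k\in\N,
\end{equation}
for which blowup is instantaneous in the following sense. For large $R$, the truncations
\[
 \gamma_R^{(k)}(t):=\int_{A_R}d\mu(\phi)\,\Pi^{(k)}(S_t\phi)
\]
satisfy \eqref{mild} on an interval $[0,T(R))$, and \eqref{growth} on its compact subintervals. For every $k$,
\[
 \lim_{t\nearrow T(R)}\tr\big|S^{(k,1)}[\gamma_R^{(k)}(t)]\big|=\infty,
 \qquad\text{and}\qquad\lim_{R\to\infty}T(R)=0 .
\]
\end{itemize}
\end{theorem}

\subsection{Remarks}

\begin{itemize}
\item By \eqref{rate}, all initial traces are finite. The rate $Ce^{ck^\delta}$ of \cite{CHPS14} holds for
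every $\delta>0$ with one and the same measure.
\item With the trace understood as $+\infty$ from the blowup time on, (ii) gives
$\lim_{R\to\infty}\tr|S^{(k,1)}[\gamma_R^{(k)}(t)]|=\infty$ for all $t>0$. This is the formulation in
\cite{CHPS14}.
\end{itemize}

\section{Proof of Theorem \ref{thm-1}}

In Sections \ref{ssec-flow} and \ref{ssec-uniq}, $\lambda$ may have either sign.

\subsection{The trilinear estimate}\label{ssec-flow}

Let $I$ be an interval and $t_0\in\overline I$, where $t_0=\pm\infty$ is allowed. For $s=0,1$, let $Y^s$
be the Banach space of continuous $H^s$-valued functions on $I$ with finite norm
\[
 \|u\|_{Y^s}:=\|u\|_{L^\infty(I;H^s)}+\|u\|_{L^{8/3}(I;W^{s,4})},
 \qquad\text{and let}\qquad\|u\|_Z:=\|u\|_{L^8(I;L^4)} .
\]
By the Sobolev and H\"older inequalities, $\|u\|_Z\le C\min\{1,|I|^{1/8}\}\|u\|_{Y^1}$.
The Strichartz estimate for the pair $(8/3,4)$ \cite[Theorem 2.3.3]{Caz} states that, uniformly in $I$
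and $t_0$,
\[
 \|e^{it\Delta}f\|_{Y^s}\le C_0\|f\|_{H^s},\qquad
 \Big\|\int_{t_0}^te^{i(t-r)\Delta}F(r)\,dr\Big\|_{Y^s}\le C_0\|F\|_{L^{8/5}(I;W^{s,4/3})}.
\]
We combine it with H\"older's inequality
\[
 \|uvw\|_{L^{8/5}L^{4/3}}\le\|u\|_Z\|v\|_Z\|w\|_{L^{8/3}L^4},
\]
always taking a differentiated factor as $w$. For
$\cD u(t):=-i\lambda\int_{t_0}^te^{i(t-r)\Delta}N(u(r))\,dr$, this yields
\begin{align}
 \|\cD u\|_{Y^1}&\le C\|u\|_Z^2\|u\|_{Y^1},\label{D1}\\
 \|\cD u-\cD v\|_{Y^0}&\le C\big(\|u\|_Z^2+\|v\|_Z^2\big)\|u-v\|_{Y^0},\label{D2}\\
 \|\cD u-\cD v\|_{Y^1}&\le C\big(\|u\|_Z+\|v\|_Z\big)\big(\|u\|_{Y^1}+\|v\|_{Y^1}\big)\|u-v\|_{Y^1}.\label{D3}
\end{align}

\begin{lemma}\label{lm-fix}
For each $K>0$ there is an $\eta>0$, independent of $I$ and $t_0$, with the following property.
For $f$ in the open set $\{\|f\|_{H^1}<K,\ \|e^{it\Delta}f\|_Z<\eta\}$, the equation
$u=e^{it\Delta}f+\cD u$ has a solution with $\|u\|_{Y^1}\le2C_0K$. The map $f\mapsto u$ is $C^1$ from
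$H^1$ to $Y^1$, and Lipschitz from $L^2$ to $Y^0$.
\end{lemma}

\begin{proof}
Consider the set $\{\|u\|_{Y^1}\le2C_0K,\ \|u\|_Z\le2\eta\}$. On it, \eqref{D1} gives
$\|\cD u\|_{Y^1}+\|\cD u\|_Z\le CK\eta^2$, and by \eqref{D3}, $\cD$ has Lipschitz constant at most $CK\eta$.
For small $\eta$, the map $u\mapsto e^{it\Delta}f+\cD u$ is thus a $\frac12$-contraction of this set into its
interior. As $\cD$ is a bounded cubic polynomial on $Y^1$, the fixed point is $C^1$ in $f$ by the
implicit function theorem. The Lipschitz bound follows from \eqref{D2}.
\end{proof}

Take $t_0=0$ and $I=[-\tau_0,\tau_0]$, with $\tau_0=\tau_0(K)$ so small that the open set is the whole
ball $\|f\|_{H^1}<K$. On this ball and for $|\sigma|\le\tau_0$, the flow $S_\sigma$ is then bounded and
$C^1$ in $H^1$. The derivative $DS_\sigma(f)w$ is jointly continuous in $(\sigma,f,w)$, and
\begin{equation}\label{Lip}
 \|S_\sigma f-S_\sigma g\|_{L^2}\le C\|f-g\|_{L^2},\qquad
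 \|DS_\sigma(f)w\|_{L^2}\le C\|w\|_{L^2}\quad(w\in H^1).
\end{equation}

\subsection{Existence and uniqueness for the hierarchy}\label{ssec-uniq}

The curve $e^{-it\Delta}S_t\phi$ is $C^1$ in $L^2$, with derivative $-i\lambda e^{-it\Delta}N(S_t\phi)$.
By \eqref{product}, $\Pi^{(k)}(S_t\phi)$ therefore satisfies \eqref{mild}. Integrating in $\phi$, we see that
\eqref{sol} is a solution on any interval on which $\|S_t\phi\|_{H^1}$ is bounded, uniformly for
$\mu$-almost all $\phi$. The next lemma shows that there is no other.

\begin{lemma}\label{lm-uniq}
Two solutions on an interval containing $0$ coincide if their initial data do.
\end{lemma}

\begin{proof}
We may assume that the interval is compact. Let $\mu_t$ be the measures of a solution, so that
$\|\phi\|_{H^1}\le R$ holds $\mu_t$-almost surely for all $t$. We will show that
\begin{equation}\label{goal}
 \int p\,d\mu_\tau=\int p\circ S_\tau\,d\mu_0\qquad\text{for }|\tau|<\tau_0(3R)
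\end{equation}
and every balanced monomial $p$. By fact (a), $\mu_\tau$ is then the image of $\mu_0$ under $S_\tau$.
Since the step $\tau_0(3R)$ is fixed, iteration proves the lemma. For notational convenience, let $\tau>0$.

{\em Step 1: A projection that almost commutes with $X$.}
Divide the frequency cube $[-m,m)^3$ into cubes of side $m^{-2}$. Let $P_m$ replace $\widehat\phi$ by its
mean on each small cube, and by zero outside $[-m,m)^3$. This is an orthogonal projection in $L^2$
onto a finite dimensional space $V_m\subset\bigcap_sH^s$, and it extends to $H^{-1}$.

Freezing the symbol $|\xi|^2$ at the center of each small cube changes it by $O(1/m)$, and produces a
multiplier that commutes with $P_m$. (This is the Weyl--von Neumann construction.) Hence
\[
 \|(P_m\Delta-\Delta P_m)\phi\|_{L^2}\le\tfrac Cm\|\phi\|_{L^2},\qquad
 \|P_m\phi\|_{H^1}^2\le\big(1+\tfrac Cm\big)\|\phi\|_{H^1}^2 .
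\]
Moreover, $P_m\to1$ strongly in both $L^2$ and $H^1$. This is clear when $\widehat\phi$ is continuous with
compact support, and follows in general by density. Consequently,
\begin{equation}\label{comm}
\begin{aligned}
 e_m(\phi)&:=P_mX(\phi)-X(P_m\phi)\\
 &\phantom{:}=i(P_m\Delta-\Delta P_m)\phi-i\lambda\big(P_mN(\phi)-N(P_m\phi)\big)\longrightarrow0
 \quad\text{in }L^2
\end{aligned}
\end{equation}
for each $\phi\in H^1$. Also, $\|e_m(\phi)\|_{L^2}$ is bounded uniformly in $m$ and $\|\phi\|_{H^1}\le R$.
We take $m$ so large that $\|P_m\phi\|_{H^1}\le2R$ on this ball.

{\em Step 2: More test functions.}
Let $G(t,z)$ be phase invariant in $z$, and $C^1$ near the compact set
$[0,\tau]\times\{z\in V_m:\|z\|_{H^1}\le2R\}$. Then
\begin{multline}\label{Liou}
 \int G(\tau,P_m\phi)\,d\mu_\tau-\int G(0,P_m\phi)\,d\mu_0\\
 =\int_0^\tau dt\int d\mu_t(\phi)\,\Big(\partial_tG(t,P_m\phi)+D_zG(t,P_m\phi)P_mX(\phi)\Big).
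\end{multline}
Indeed, if $G$ is a power of $t$ times a balanced monomial with $f_j,g_j\in V_m$, this follows from
\eqref{weak} and the product rule. A general $G$ is a $C^1$ limit of polynomials on the compact set,
by the Weierstrass theorem. Averaging these polynomials over phases leaves only terms of the
preceding form. We may pass to the limit because $P_mX(\phi)$ is bounded for fixed $m$.

{\em Step 3: The transported observable.}
We choose $G(t,z):=p(S_{\tau-t}z)$. For $z\in V_m$, we have $X(z)\in H^1$, and Duhamel's formula gives
$S_hz=z+hX(z)+o(h)$ in $L^2$. By the Lipschitz bound \eqref{Lip},
\[
 S_{\sigma+h}z=S_\sigma\big(z+hX(z)\big)+o(h)=S_\sigma z+h\,DS_\sigma(z)X(z)+o(h)\quad\text{in }L^2 .
\]
Thus $\partial_tG(t,z)=-D(p\circ S_{\tau-t})(z)X(z)$. Both $\partial_tG$ and $D_zG$ are continuous, so
Step 2 applies. The integrand on the right of \eqref{Liou} equals
$D(p\circ S_{\tau-t})(P_m\phi)\,e_m(\phi)$. Using \eqref{Lip} again, we obtain
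\[
 \Big|\int p(P_m\phi)\,d\mu_\tau-\int p(S_\tau P_m\phi)\,d\mu_0\Big|
 \le C\int_0^\tau dt\int d\mu_t(\phi)\,\|e_m(\phi)\|_{L^2},
\]
with $C$ independent of $m$. (The inner integral is measurable in $t$, since $t\mapsto\mu_t$ is Borel by
\eqref{weak} and the argument for (a).) Letting $m\to\infty$, we get \eqref{goal} from \eqref{comm} and
dominated convergence.
\end{proof}

\subsection{The wave operators}

From here to the end of this section, $\lambda=1$.

\begin{lemma}\label{lm-wave}
For every $\phi\in H^1$, the limits $\Omega_\pm\phi:=\lim_{t\to\pm\infty}e^{-it\Delta}S_t\phi$ exist in $H^1$.
The maps $\Omega_\pm$ are bijections of $H^1$, and their inverses $W_\pm$ are continuous.
\end{lemma}

\begin{proof}
Let $u(t)=S_t\phi$ and $\rho=|u|^2$. By time reversal, it suffices to treat $t\to+\infty$.

{\em Step 1: The Morawetz inequality.}
The function $\Psi=u\otimes u\in C(\R;H^1(\R^6))$ solves
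\[
 i\partial_t\Psi=-\Delta\Psi+F,\qquad F=\big(\rho(x)+\rho(y)\big)\Psi\in C(\R;L^2(\R^6)).
\]
Let $b(x)=(\epsilon^2+|x|^2)^{1/2}$ and $a(x,y)=b(x-y)$. The quantity
$M(t):={\rm Im}\int\overline\Psi\,\nabla a\cdot\nabla\Psi$ is bounded by
$2\|\phi\|_{L^2}^3(2E[\phi])^{1/2}$, and integration by parts gives
\[
 M'=2\int\sum_{j,l}(\partial_j\partial_la)\,\partial_j\overline\Psi\,\partial_l\Psi
 -\frac12\int(\Delta^2a)|\Psi|^2+{\rm Re}\int\overline F\,\big(2\nabla a\cdot\nabla\Psi+\Psi\Delta a\big).
\]
To justify this, apply $e^{\delta\Delta}$ to $\Psi$ and $F$, and let $\delta\to0$ in the time integrated
identity. Every term is continuous in $(\Psi,F)\in H^1\times L^2$.

The first term is nonnegative since $a$ is convex. The third equals
\[
 \int\big(\rho(x)+\rho(y)\big)\,{\rm div}\big(\rho(x)\rho(y)\nabla a\big)
 =\iint\Delta b(x-y)\,\rho(x)^2\rho(y)\,dx\,dy\ge0 .
\]
In the second, $-\frac12\Delta^2a=30\epsilon^4b(x-y)^{-7}$ is an approximate identity of mass $16\pi$.
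Integrating in $t$ and letting $\epsilon\to0$, we find by Fatou's lemma that
$\int_\R\|u(t)\|_{L^4}^4\,dt<\infty$. The energy bounds $\|u(t)\|_{L^4}$, and so $u\in L^8(\R;L^4)$.

{\em Step 2: Convergence.}
Choose $T$ so large that $C\|u\|^2_{L^8([T,\infty);L^4)}\le\frac12$, with $C$ from \eqref{D1}.
On any interval $[T,T']$, Duhamel's formula gives
$\|u\|_{Y^1}\le C_0\|u(T)\|_{H^1}+\frac12\|u\|_{Y^1}$. Hence $u\in Y^1([T,\infty))$. By \eqref{D1} again,
for $t'>t\ge T$,
\[
 \|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\|_{H^1}
 \le C\|u\|^2_{L^8([t,\infty);L^4)}\|u\|_{Y^1([T,\infty))}.
\]
The right hand side tends to zero as $t\to\infty$, so $\Omega_+\phi$ exists.

{\em Step 3: Inversion.}
Take $t_0=\infty$. If $\Omega_+\phi=f$, then $u=e^{it\Delta}f+\cD u$. By \eqref{D2}, two solutions with the
same $f$ agree on a half-line on which their $Z$ norms are small. Thus $\Omega_+$ is injective.

Conversely, any $f\in H^1$ lies in the open set of Lemma \ref{lm-fix} if $K>\|f\|_{H^1}$ and
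$I=[T,\infty)$ with $T$ large. The resulting solution $u$ satisfies $e^{-it\Delta}u(t)\to f$ in $H^1$.
Hence $\Omega_+$ is onto, and $W_+f=S_{-T}u(T)$ is continuous near $f$.
\end{proof}

\subsection{Scattering for the hierarchy}

Taking $2k$-th roots in \eqref{energy} and letting $k\to\infty$, we find that $E[\phi]\le\sqrt R$ almost surely.
Thus $\|S_t\phi\|_{H^1}^2\le1+2\sqrt R$ for all $t$. By Section \ref{ssec-uniq}, \eqref{sol} is the unique solution.

The maps $\Omega_\pm$ are Borel, being pointwise limits of continuous maps. They preserve the $L^2$ norm
and commute with phases. The image $\mu_\pm$ of $\mu$ under $\Omega_\pm$ therefore belongs to $\cP$, and
$\mu_\pm(A)=\mu(W_\pm A)$. The trace in \eqref{scat} is at most
\[
 \int d\mu(\phi)\,\tr\Big|S^{(k,1)}\big[\Pi^{(k)}(e^{-it\Delta}S_t\phi)-\Pi^{(k)}(\Omega_\pm\phi)\big]\Big| .
\]
By fact (b) and Lemma \ref{lm-wave}, the integrand is bounded by $2(1+2\sqrt R)^k$ and tends to zero.
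Dominated convergence gives \eqref{scat}. Finally, \eqref{scat} determines $\gamma_\pm^{(k)}$ for every $k$,
and hence $\mu_\pm$, by fact (a). This proves Theorem \ref{thm-1}. \qed

\section{Proof of Theorem \ref{thm-2}}

\subsection{The case $\cR_{H^1}(\mu)<\infty$}

Choose $K>\cR_{H^1}(\mu)$ and $T=\tau_0(K)$. By Lemma \ref{lm-fix}, we have almost surely
$\|S_t\phi\|_{H^1}\le2C_0K$ on $[0,T]$. Existence and uniqueness follow from Section \ref{ssec-uniq}.

\subsection{The case $\cR_{H^1}(\mu)=\infty$}

As in \cite{CHPS14}, we use concentrating Gaussians. Let $g(x)=\pi^{-3/4}e^{-|x|^2/2}$ and
$\phi_n(x)=n^{3/2}g(nx)$ for $n\ge1$, so that $\|\phi_n\|_{L^2}=1$. Let $\mu$ give mass $2^{-n}$ to the
circle $\{e^{i\theta}\phi_n\}$, spread uniformly. Since $cn\le\|\phi_n\|_{H^1}\le Cn$, we have
$\cR_{H^1}(\mu)=\infty$, while
\[
 \int d\mu(\phi)\,\|\phi\|_{H^1}^{2k}\le C^{2k}\sum_{n\ge1}2^{-n}n^{2k}\le(C'k)^{2k}.
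\]
This is \eqref{rate}.

By scaling, $\|x\phi_n\|_{L^2}^2=n^{-2}\|xg\|_{L^2}^2$ and $E[\phi_n]=\alpha n^2-\beta n^3$ with
$\alpha,\beta>0$. By \eqref{virial}, the forward lifespan $\tau_n$ of $S_t\phi_n$ satisfies
$\tau_n\le Cn^{-5/2}$ for large $n$.

The set $A_R$ contains finitely many of the $\phi_n$. Let $T(R)>0$ be the least of their lifespans, so that
$T(R)\to0$ as $R\to\infty$. By Section \ref{ssec-uniq}, $\gamma_R^{(k)}$ satisfies \eqref{mild} on
$[0,T(R))$, and
\[
 \tr\big|S^{(k,1)}[\gamma_R^{(k)}(t)]\big|=\sum_{n:\,\phi_n\in A_R}2^{-n}\|S_t\phi_n\|_{H^1}^{2k}.
\]
This gives \eqref{growth} on compact subintervals. For large $R$, the time $T(R)$ is finite, and a term
with $\tau_n=T(R)$ diverges as $t\nearrow T(R)$. This proves Theorem \ref{thm-2}. \qed

\begin{thebibliography}{99}

\bibitem{AL} Z. Ammari, Q. Liard, {\em On uniqueness of measure-valued solutions to Liouville's equation
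of Hamiltonian PDEs}, arXiv:1602.06716.

\bibitem{ALR} Z. Ammari, Q. Liard, C. Rouffort, {\em On well-posedness and uniqueness for general hierarchy
equations of Gross-Pitaevskii and Hartree type}, arXiv:1802.09041.

\bibitem{AN} Z. Ammari, F. Nier, {\em Mean field limit for bosons and infinite dimensional phase-space
analysis}, Ann. Henri Poincar\'e {\bf 9} (2008).

\bibitem{Caz} T. Cazenave, {\em Semilinear Schr\"odinger equations}, Courant Lecture Notes {\bf 10}, AMS, 2003.

\bibitem{CHPS14} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, {\em On the well-posedness and scattering
for the Gross-Pitaevskii hierarchy via quantum de Finetti}, Lett. Math. Phys. {\bf 104} (2014);
arXiv:1311.2136.

\bibitem{CHPS15} T. Chen, C. Hainzl, N. Pavlovi\'c, R. Seiringer, {\em Unconditional uniqueness for the cubic
Gross-Pitaevskii hierarchy via quantum de Finetti}, Comm. Pure Appl. Math. {\bf 68} (2015); arXiv:1307.3168.

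\bibitem{CHS} X. Chen, J. Holmer, S. Shen, {\em Uniqueness of global weak solutions for the defocusing
energy-critical NLS}, arXiv:2611.14175.

\bibitem{CGT} J. Colliander, M. Grillakis, N. Tzirakis, {\em Tensor products and correlation estimates with
applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. {\bf 62} (2009).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, {\em Global existence and
scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$},
Comm. Pure Appl. Math. {\bf 57} (2004).

\bibitem{DL} R. DiPerna, P.-L. Lions, {\em Ordinary differential equations, transport theory and Sobolev
spaces}, Invent. Math. {\bf 98} (1989).

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, H.-T. Yau, {\em Derivation of the cubic non-linear Schr\"odinger
equation from quantum dynamics of many-body systems}, Invent. Math. {\bf 167} (2007).

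\bibitem{FMRT} C. Foias, O. Manley, R. Rosa, R. Temam, {\em Navier-Stokes equations and turbulence},
Cambridge University Press, 2001.

\bibitem{GV85} J. Ginibre, G. Velo, {\em Scattering theory in the energy space for a class of nonlinear
Schr\"odinger equations}, J. Math. Pures Appl. {\bf 64} (1985).

\bibitem{GV08} J. Ginibre, G. Velo, {\em Quadratic Morawetz inequalities and asymptotic completeness in the
energy space for nonlinear Schr\"odinger and Hartree equations}, arXiv:0807.0367.

\bibitem{Gl} R. Glassey, {\em On the blowing up of solutions to the Cauchy problem for nonlinear
Schr\"odinger equations}, J. Math. Phys. {\bf 18} (1977).

\bibitem{HM} R. Hudson, G. Moody, {\em Locally normal symmetric states and an analogue of de Finetti's
theorem}, Z. Wahrsch. Verw. Gebiete {\bf 33} (1976).

\bibitem{KM} S. Klainerman, M. Machedon, {\em On the uniqueness of solutions to the Gross-Pitaevskii
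hierarchy}, Comm. Math. Phys. {\bf 279} (2008).

\bibitem{LNR} M. Lewin, P. T. Nam, N. Rougerie, {\em Derivation of Hartree's theory for generic mean-field
Bose systems}, Adv. Math. {\bf 254} (2014).

\bibitem{Sp} H. Spohn, {\em On the Vlasov hierarchy}, Math. Methods Appl. Sci. {\bf 3} (1981).

\bibitem{St} E. St{\o}rmer, {\em Symmetric states of infinite tensor products of $C^*$-algebras},
J. Funct. Anal. {\bf 3} (1969).

\bibitem{Tao} T. Tao, {\em Nonlinear dispersive equations: local and global analysis}, CBMS {\bf 106}, AMS, 2006.

\end{thebibliography}

\end{document}
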